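# A short proof of Tapp's rigidity theorem for odd-dimensional souls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tapp proved that an odd-dimensional soul contains a geodesic carrying a parallel normal plane field with constant sectional curvature and vanishing normal curvature. We give a one-page proof from Perelman's flat strips, the Jacobi equation and Gronwall's argument. It uses neither of the two main tools of the original proof, the soul inequality and Bogdanov's lemma.

## 1. Introduction

Let $M$ be a complete noncompact Riemannian manifold of nonnegative sectional curvature, and let $\Sigma$ be a soul of $M$. It is a compact totally geodesic submanifold without boundary [CG]. "Normal" means orthogonal to $\Sigma$. Our sign convention is that $\langle R(V,W)W,V\rangle$ is the sectional curvature of an orthonormal pair $V,W$.

**Theorem** (Tapp [T2, Theorem 1.1]). *Suppose that $\Sigma$ has odd dimension and codimension at least two. Then there are a unit-speed geodesic $\gamma:\mathbb R\to\Sigma$ and orthonormal parallel normal fields $V,W$ along $\gamma$ such that*
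$$\langle R(V,W)W,V\rangle\ \text{ is constant}\qquad\text{and}\qquad R(V,W)\gamma'\equiv0 .$$

The codimension hypothesis is implicit in [T2], since otherwise there is no orthonormal normal pair.

### The previous proof

The only earlier proof I know is Tapp's. It rests on two results.

1. **The soul inequality** [T1, Theorem A], displayed as (7) below. Its proof occupies Sections 2–4 of [T1]. It starts from Perelman's theorem and computes first and second covariant derivatives of the O'Neill tensors of the Riemannian submersion $M\to\Sigma$. It then differentiates three of O'Neill's curvature formulas.

2. **Bogdanov's lemma** [T2, Lemma 3.1]. If smooth functions satisfy $(f')^2\le f^2+g''$, $f(0)=0$ and $g\le g(0)$, then both are constant. This is proved on a short interval by Cauchy–Schwarz and two integrations, and then continued along the line.

A related later theorem of Sperança [S] finds a nonpositively curved plane in any compact manifold carrying an odd-codimensional Riemannian foliation with bounded holonomy. That conclusion is pointwise, whereas the theorem above concerns an entire geodesic.

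### What is new

The contribution is the proof, which makes two simplifications.

- The soul inequality, with all the submersion calculus behind it, is replaced by the one-line inequality (3). This holds for every Jacobi field in nonnegative curvature. We apply it to a single field and read off the leading term at the soul.
- The resulting inequality integrates directly to $E'\le CE$ for one nonnegative function $E$. This gives both conclusions on a whole half-line at once, so no separate analytic lemma or continuation argument is needed.

Several ingredients are borrowed. The choice of $\gamma,V,W$ is Tapp's, as is the idea of testing nonnegative curvature to second order at the soul [T1]. The Jacobi field below appears in [T2, Section 4], in the study of rotationally symmetric fibers. The integral term in $E$ has a counterpart in Bogdanov's argument. Identity (2) is known [GW, Section 1], and we reprove it.

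### What is assumed

Besides the soul theorem and textbook Riemannian geometry, we use only the following result. The earlier proof uses it too, through [T1].

**Flat strip theorem** (Perelman [P]). *If $U$ is a parallel normal field along a geodesic $\gamma$ of $\Sigma$, then the curves $t\mapsto\exp_{\gamma(t)}(rU(t))$, $r\ge0$, are geodesics of $M$. If $U$ and $\gamma'$ are nonzero, these curves fill an immersed flat totally geodesic strip.*

In particular, as was already shown in [CG, Theorem 3.1],
$$R(X,U)U=0\qquad\text{for $X$ tangent and $U$ normal to $\Sigma$.}\tag{1}$$

## 2. Proof of the theorem

**Step 1. The geodesic.** At a point of $\Sigma$, let $X$ be tangent and let $U,V,W$ be normal. Polarizing (1) gives $R(X,V)W=R(W,X)V$, so the first Bianchi identity reads
$$R(V,W)X=-2R(W,X)V.\tag{2}$$
By the symmetries of $R$, this gives $\langle R(V,W)X,U\rangle=-2\langle R(U,V)X,W\rangle$. Applying this cyclic relation three times shows that the left side equals $-8$ times itself, so it vanishes. Thus $R(V,W)$ restricts to a skew-symmetric endomorphism of the tangent space of $\Sigma$.

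By compactness, choose $p\in\Sigma$ and an orthonormal normal pair $V,W$ at $p$ that maximize $\langle R(V,W)W,V\rangle$ among all such choices. Since $\dim\Sigma$ is odd, there is a unit vector $X\in T_p\Sigma$ with $R(V,W)X=0$.

Let $\gamma(t)=\exp_p(tX)$, and extend $X,V,W$ to parallel fields along $\gamma$. Then $X=\gamma'$, and $V,W$ remain normal because $\Sigma$ is totally geodesic. Put
$$k(t)=\langle R(V,W)W,V\rangle,\qquad F(t)=R(W,X)V=-\tfrac12R(V,W)X .$$
We have $k\le k(0)$ and $F(0)=0$. We must show that $k\equiv k(0)$ and $F\equiv0$.

**Step 2. A Jacobi field.** For $(r,t)\in\mathbb R^2$ define
$$c(r,t)=\exp_{\gamma(t)}\big(rW(t)\big),\qquad J(r,t)=\frac{\partial}{\partial s}\Big|_{s=0}\exp_{\gamma(t)}\big(rW(t)+sV(t)\big).$$
Then $J$ is a smooth vector field along $c$. Write $D_r,D_t$ for covariant derivatives along $c$, and use primes for $t$-derivatives.

Each field $rW+sV$ is parallel and normal. By the flat strip theorem, $J(r,\cdot)$ is therefore the variation field of a family of geodesics. Hence $J''=-AJ$, where $A=R(\,\cdot\,,c')c'$ is symmetric and positive semidefinite. It follows that
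$$\big(\tfrac12|J|^2\big)''+\big(|J'|^2\big)'=|J'|^2-\langle AJ,J\rangle-2\langle AJ,J'\rangle\ \le\ |J'|^2+\langle AJ',J'\rangle,\tag{3}$$
because the two sides of the inequality differ by $\langle A(J+J'),J+J'\rangle\ge0$.

**Step 3. The leading term at the soul.** For fixed $t$, the field $rJ$ is the variation field of the radial geodesics $r\mapsto\exp_{\gamma(t)}\big(r(W+sV)\big)$. Its Jacobi equation is
$$2D_rJ+rD_r^2J+rR(J,\partial_rc)\partial_rc=0 .$$
Evaluate this equation and its $r$-derivative at $r=0$, where $J=V$. This gives
$$D_rJ=0,\qquad D_r^2J=-\tfrac13R(V,W)W\qquad\text{along } r=0 .$$
Also along $r=0$ we have $J'=V'=0$ and
$$D_rJ'=D_tD_rJ+R(W,X)V=F .$$
By Taylor's theorem, there are a smooth function $h(r,t)$ and a smooth field $G(r,t)$ along $c$ with
$$|J|^2=1-\tfrac13r^2h,\qquad J'=rG,\qquad h(0,t)=k(t),\qquad G(0,t)=F(t).\tag{4}$$
Substitute (4) into (3), divide by $r^2$, and let $r\to0$. The result is
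$$-\tfrac16k''+\big(|F|^2\big)'\ \le\ |F|^2+\langle R(F,X)X,F\rangle\ \le\ C|F|^2,\tag{5}$$
where $C-1\ge0$ is the maximum of the sectional curvatures of $M$ at points of $\Sigma$.

**Step 4. Gronwall's argument.** For $t\ge0$ let
$$E(t)=\tfrac16\big(k(0)-k(t)\big)+\int_0^t|F|^2 .$$
Both summands are nonnegative, and $E(0)=0$. Since $k$ has a maximum at $0$ and $F(0)=0$, we also have $E'(0)=0$. Inequality (5) says that $E''\le C|F|^2$. Integrating once gives
$$E'(t)\le C\int_0^t|F|^2\le CE(t).\tag{6}$$
So $e^{-Ct}E(t)$ is nonnegative, nonincreasing and zero at $t=0$. Hence $E\equiv0$, which means that $k(t)=k(0)$ and $F(t)=0$ for all $t\ge0$. Replacing $X$ by $-X$ gives the same for $t\le0$. $\qquad\blacksquare$

## 3. Two remarks

Neither remark is needed for the proof.

**Rotationally symmetric fibers.** The geodesic and fields above are the ones chosen in [T2]. Tapp's deduction of flat cylinders when the Sharafutdinov fibers are rotationally symmetric [T2, Section 4] therefore applies to them unchanged.

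**The soul inequality as a by-product.** The expansion (4) uses neither the parity of $\dim\Sigma$ nor the special choice of initial data. It holds for any unit tangent vector $X$ and orthonormal normal pair $V,W$ at any point $p$ of any soul.

Let $Y\in T_p\Sigma$, and extend it by parallel transport along $r\mapsto c(r,0)$. At $t=0$,
$$0\le\langle A(J+rY),J+rY\rangle=|J'|^2-\big(\tfrac12|J|^2\big)''-2r\langle J'',Y\rangle+r^2\langle AY,Y\rangle .$$
Substituting (4), dividing by $r^2$ and letting $r\to0$ gives
$$0\le|F|^2+\tfrac16k''-2\langle F',Y\rangle+\langle R(Y,X)X,Y\rangle .$$
Replace $Y$ by $\lambda Y$ and take the discriminant in $\lambda$. Since $2F=R(W,V)X$, we obtain
$$\big\langle(\nabla_XR)(W,V)X,Y\big\rangle^2\le\Big(|R(W,V)X|^2+\tfrac23k''(0)\Big)\,\langle R(X,Y)Y,X\rangle .\tag{7}$$
This is the soul inequality of [T1], with the same constants.

## References

[CG] J. Cheeger and D. Gromoll, *On the structure of complete manifolds of nonnegative curvature*, Ann. of Math. (2) **96** (1972), 413–443.

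[GW] L. Guijarro and G. Walschap, *The curvature operator at the soul*, arXiv:1108.3448.

[P] G. Perelman, *Proof of the soul conjecture of Cheeger and Gromoll*, J. Differential Geom. **40** (1994), 209–212.

[S] L. D. Sperança, *On Riemannian foliations over positively curved manifolds*, arXiv:1602.01046.

[T1] K. Tapp, *Conditions for nonnegative curvature on vector bundles and sphere bundles*, Duke Math. J. **116** (2003), 77–101; arXiv:math/0210160.

[T2] K. Tapp, *Rigidity for odd-dimensional souls*, Geom. Topol. **16** (2012), 957–962; arXiv:1109.5150.

Section and statement numbers for [GW], [T1] and [T2] refer to the arXiv versions.
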